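\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\qut}{Qut}
\DeclareMathOperator{\tr}{tr}

\title{Quantum automorphism groups of strongly regular graphs and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

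\begin{abstract}
In this article, we determine all primitive strongly regular graphs for which the dual of the quantum automorphism group has Kazhdan's property (T). Up to complements, property (T) fails exactly for the $q\times q$ rook's graphs with $q\geq 4$, for the folded halved $10$-cube, and for a class of graphs coming from Hadamard matrices that can be recognized in polynomial time. Every other primitive strongly regular graph admits only finitely many inequivalent quantum isomorphisms in each dimension. We also prove that the quantum automorphism group of a strongly regular graph of Hadamard type has polynomial growth, and that it is finite for every conference graph.
\end{abstract}

\section{Introduction}

Two graphs are quantum isomorphic if some quantum permutation matrix intertwines their adjacency matrices \cite{AMRSSV,LMR}. By a theorem of Man\v{c}inska and Roberson \cite{MR}, this happens exactly when homomorphism counts from planar graphs cannot tell them apart. Schmidt \cite{SE8} used the $E_8$ root system to find the first strongly regular graphs that are quantum isomorphic without being isomorphic. This raises the question of how much quantum symmetry strong regularity leaves room for.

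The quantum isomorphisms starting at a graph $G$ are governed by its quantum automorphism group $\qut(G)$, defined by Banica \cite{Ban}; see \cite{BCEHPSW}. For strongly regular graphs, this quantum group has been studied one family at a time, and the answers vary widely. Triangular graphs on at least ten vertices and strongly regular graphs of girth five have no quantum symmetry \cite{Sdt}. The $q\times q$ rook's graph carries an action of Wang's quantum permutation group $S_q^+$ \cite{Wang}. Schmidt and Yamashita \cite{SY} showed that for the affine polar graphs over $\F_2$ one obtains quantum groups monoidally equivalent to compact Lie groups. For the Higman--Sims graph, the work of Jaeger \cite{Jae} and Kuperberg \cite{Kup} leads to a $q$-deformation of $SO(5)$, so that by Arano's theorem \cite{Ara} the dual of $\qut(G)$ is infinite and has property (T). For classical automorphisms, on the other hand, there is a general theory. Babai \cite{Bab} proved that, outside a few explicit families, a non-trivial automorphism of a strongly regular graph moves at least an eighth of the vertices. To our knowledge, no structure theorem for $\qut(G)$ has been available that applies to all strongly regular graphs.

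In this article, we prove such a theorem. For a quantum automorphism $u$, the number of moved vertices is the operator $\Delta=\sum_i(1-u_{ii})$. A gap above $0$ in its spectrum, uniformly in $u$, is precisely property (T) for the dual of $\qut(G)$. Theorem \ref{main} states that a primitive strongly regular graph has such a gap if and only if neither the graph nor its complement is
\begin{itemize}
\item[(i)] a $q\times q$ rook's graph with $q\geq 4$,
\item[(ii)] the folded halved $10$-cube, or
\item[(iii)] a graph for which $J-2A$ is a Hadamard matrix and which has a flat set of edges.
\end{itemize}
Flatness is a condition on quadruples of rows of the Hadamard matrix (Definition \ref{defflat}) and can be tested in polynomial time. No symmetry of the graph is assumed. The Higman--Sims graph shows that property (T) cannot be replaced by finiteness in this statement.

For several infinite families of parameters we do obtain finiteness. We show that $\qut(G)$ has polynomial growth whenever the Bose--Mesner algebra of $G$ contains a complex Hadamard matrix. Together with property (T), this makes $\qut(G)$ finite for all conference graphs, for all graphs with parameters $(4m^2-1,2m^2,m^2,m^2)$, and for exactly those graphs of Hadamard type that have no flat set. Quantum isomorphism is undecidable in general \cite{AMRSSV}, but for these graphs it is decidable and can always be realized in finite dimensions. Property (T) alone implies that inequivalent irreducible quantum isomorphisms stay a fixed distance apart, whatever their dimension. This applies to all the strongly regular graphs in \cite{SE8}.

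Our starting point is a pair of inequalities, one in the intersection numbers and one in the Krein parameters. The first is a noncommutative relative of Babai's eigenvalue bound \cite{Bab}. They play the role of the spectral criteria of \.Zuk \cite{Zuk} for groups and of Vaes and Valvekens \cite{VV} for tensor categories. The cases of equality are analyzed using harmonic cocycles, an idea that we take from Shalom \cite{Sha}; see also \cite{Kyed}. For the growth bound, we prove a curvature-dimension inequality for the fusion graph of $\qut(G)$ and then use the modified heat equation of M\"unch \cite{Mue}.

Section \ref{secprelim} collects the definitions and the known facts that we need. The two inequalities are proved in Section \ref{secgap}, where we also find the parameters that escape both of them. Section \ref{sechad} treats the graphs related to Hadamard matrices, and Section \ref{seclatin} those with the parameters of a Latin square graph. In Section \ref{secmain}, we deduce the classification and its consequences for quantum isomorphisms.

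\section{Preliminaries}\label{secprelim}

Graphs are finite and simple, and we regard edges as ordered pairs. For a graph $G$ with vertex set $V=\{1,\dots,n\}$, we write $A$ for the adjacency matrix, $i\sim j$ for adjacency and $N(i)$ for the set of neighbors of $i$. The all-ones matrix is $J$, and $\tr$ always denotes a normalized trace.

\begin{definition}
A graph that is neither complete nor empty is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if $A^2=kI+\lambda A+\mu(J-I-A)$. It is \emph{primitive} if the graph and its complement are connected. Its \emph{Bose--Mesner algebra} is the span of $I$, $A$ and $J$.
\end{definition}

From now on, $G$ is a primitive strongly regular graph. The following facts can be found in \cite[Chapter 1]{BVM}. The matrix $A$ has three eigenvalues $k>r>-m$, where $r>0$ and $m>1$. With $l=n-1-k$, we have
\begin{align}\label{params}
k=\mu+rm,\qquad \lambda=\mu+r-m,\qquad \mu n=(k-r)(k+m),\qquad \mu l=k(r+1)(m-1).
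\end{align}
The complement of $G$ is strongly regular with eigenvalues $l$, $m-1$ and $-(r+1)$. The numbers $r$ and $m$ are integers unless $G$ is a \emph{conference graph}, that is, has parameters $(4t+1,2t,t-1,t)$.

The projection $E$ onto the $r$-eigenspace is given by
\begin{align}\label{idem}
(r+m)E=A+mI-\frac{k+m}{n}J.
\end{align}
Let $f$ be its rank. The entries of $nE$ are $f$ on the diagonal, $r^*$ on edges and $-m^*$ elsewhere, where
\begin{align}\label{dual}
m^*=\frac{k+m}{r+m},\qquad r^*=\frac{fr}{k}=\frac{m^*r(m-1)}{\mu}.
\end{align}
Put $\mu^*=f-r^*m^*$ and $\lambda^*=\mu^*+r^*-m^*$. These are two of the Krein parameters: the matrix $(nE_{ij}^2)_{i,j}$ equals $\mu^*I+(r^*-m^*)E+r^*m^*J/n$, so it acts as $f$, $\lambda^*$ and $\mu^*$ on the three eigenspaces of $A$. We abbreviate
\[
c=\max\{\lambda,\mu\},\qquad c^*=\max\{\lambda^*,\mu^*\}.
\]

\begin{definition}
\begin{itemize}
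\item[(i)] The $q\times q$ \emph{rook's graph} has vertex set $\{1,\dots,q\}^2$, two vertices being adjacent if they agree in exactly one coordinate.
\item[(ii)] The \emph{halved $d$-cube} is the graph on the vectors of even weight in $\F_2^d$, adjacent if they differ in two coordinates. For even $d$, identifying antipodal vectors gives the \emph{folded halved $d$-cube}. It is strongly regular with parameters $(64,28,12,12)$ for $d=8$ and $(256,45,16,6)$ for $d=10$.
\item[(iii)] We say that $G$ is of \emph{Hadamard type} if $H=J-2A$ satisfies $H^2=nI$. Equivalently, $G$ has parameters $(4m^2,2m^2\pm m,m^2\pm m,m^2\pm m)$.
\end{itemize}
\end{definition}

\begin{definition}[\cite{Wang,LMR}]
A \emph{quantum permutation matrix} on a Hilbert space $\cH$ is a square matrix $u=(u_{ia})$ of projections on $\cH$ whose rows and columns all sum to $1$. It is a \emph{quantum isomorphism} from $G$ to a graph $G'$ with adjacency matrix $A'$ if $Au=uA'$, and a \emph{quantum automorphism} if moreover $G'=G$.
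\end{definition}

By \cite{LMR}, the relation $Au=uA'$ is equivalent to
\begin{align}\label{orth}
u_{ia}u_{jb}=0\quad\text{whenever } A_{ij}\neq A'_{ab}.
\end{align}
A graph and its complement have the same quantum automorphisms.

Let $\cO(G)$ be the universal unital algebra generated by elements $u_{ia}$ such that $Au=uA$ and every row and column of $u$ consists of mutually orthogonal idempotents with sum $1$. With $u_{ia}^*=u_{ia}$, this is the Hopf $*$-algebra of the \emph{quantum automorphism group} $\qut(G)$ \cite{Ban}. Its Haar state is a faithful trace. We call $\qut(G)$ \emph{finite} if $\cO(G)$ is finite-dimensional, in which case $\cO(G)$ is a $C^*$-algebra. We say that $\qut(G)$ has \emph{polynomial growth} if the dimension of the span of the monomials of length at most $\rho$ is bounded by a polynomial in $\rho$.

For a quantum automorphism $u$, let $\Delta=\sum_i(1-u_{ii})$.

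\begin{definition}
We say that $G$ has \emph{property (T)}, with \emph{gap} $\kappa>0$, if for every quantum automorphism of $G$ the spectrum of $\Delta$ is contained in $\{0\}\cup[\kappa,n]$.
\end{definition}

We have $2\langle\Delta\eta,\eta\rangle=\sum_{i,a}\|(u_{ia}-\delta_{ia})\eta\|^2$ for all $\eta\in\cH$. Taking direct sums, one sees that the definition asks that every representation with almost invariant vectors has a non-zero invariant vector. This is property (T) for the discrete dual of $\qut(G)$ in the sense of Fima \cite{Fima}. It holds if $\qut(G)$ is finite, since $\Delta$ then satisfies a fixed polynomial equation.

The simplest obstruction comes from Schmidt's construction of quantum symmetries \cite{Sfold}.

\begin{lemma}\label{disjoint}
If $G$ has two automorphisms of order two with disjoint supports, then $G$ does not have property (T). This applies to the $q\times q$ rook's graph for $q\geq4$ and to the folded halved $10$-cube.
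\end{lemma}

\begin{proof}
Let $P,P'$ be the two permutation matrices, moving $d$ and $d'$ vertices. For rank-one projections $p,p'\in M_2(\C)$, the matrix $P\otimes p+P'\otimes p'+I\otimes(1-p-p')$ is a quantum automorphism with $\Delta=dp+d'p'$. If $p'\neq p$ is close to $p$, this operator has an arbitrarily small positive eigenvalue.

In the rook's graph, we take two disjoint transpositions of rows. In the folded halved $10$-cube, one automorphism flips the first two coordinates of the vertices with $x_1=x_2$, and the other does so for the vertices with $x_1\neq x_2$. The latter is a transposition of coordinates, and the product of the two is a translation.
\end{proof}

\section{A spectral gap for quantum automorphisms}\label{secgap}

In this section, we derive two sufficient conditions for property (T) that depend only on the parameters. We then determine the parameters for which both conditions fail.

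\subsection{Displacements}

The following notion is a concrete form of a $1$-cocycle on $\cO(G)$.

\begin{definition}
Let $u$ be a quantum automorphism of $G$ on $\cH$, and let $w=uA=Au$. A \emph{displacement} for $u$ is a family $h=(h_i)_{i\in V}$ of vectors in $\cH$ such that, for all $i,j,a$,
\begin{align}\label{disp}
u_{ii}h_i=0,\qquad u_{ia}h_i=u_{ia}h_a,\qquad w_{ij}(h_i-h_j)=A_{ij}(h_i-h_j).
\end{align}
It is \emph{harmonic} if $\sum_ih_i=0$. We put $\xi_{ia}=u_{ia}h_i$ and call the pair $(i,a)$ \emph{active} if $\xi_{ia}\neq0$.
\end{definition}

We have $\xi_{ii}=0$ and orthogonal decompositions $h_i=\sum_a\xi_{ia}=\sum_a\xi_{ai}$. Each $w_{ij}$ is a projection, and
\begin{align}\label{wh}
w_{ij}h_i=\sum_aA_{aj}\xi_{ia},\qquad w_{ij}h_j=\sum_aA_{ia}\xi_{aj}.
\end{align}
Give the space of $n\times n$ matrices with entries in $\cH$ the norm $\|X\|^2=\sum_{i,j}\|X_{ij}\|^2$. Left multiplication by $u$ is a unitary operator on this space. We associate with $h$ the matrices
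\[
D=\mathrm{diag}(h_1,\dots,h_n),\qquad C=(u-1)D,\qquad\text{so that}\quad C_{ia}=\xi_{ia}-\delta_{ia}h_i.
\]
By \eqref{wh}, the last condition in \eqref{disp} says that $CA=AC$.

\begin{lemma}\label{harmonic}
\begin{itemize}
\item[(i)] For every $\eta\in\cH$, the vectors $h_i=(1-u_{ii})\eta$ form a displacement, with $\sum_i\|h_i\|^2=\langle\Delta\eta,\eta\rangle$ and $\sum_ih_i=\Delta\eta$.
\item[(ii)] If $G$ does not have property (T), then some quantum automorphism of $G$ has a non-zero harmonic displacement.
\item[(iii)] If $\qut(G)$ is finite, then every harmonic displacement is zero.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the first two conditions in \eqref{disp} are clear. The two expressions for $w$ give $w_{ij}u_{ii}=A_{ij}u_{ii}$ and $w_{ij}u_{jj}=A_{ij}u_{jj}$, which implies the third.

For (ii), let $\varepsilon>0$. There is a quantum automorphism for which the spectral subspace of $\Delta$ belonging to $(0,\varepsilon)$ contains a non-zero vector $\eta$. After rescaling, the displacement from (i) satisfies $\sum_i\|h_i\|^2=1$ and $\|\sum_ih_i\|^2\leq\varepsilon$. Let $\varepsilon\to0$ and pass to an ultraproduct of the Hilbert spaces.

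For (iii), consider the operators
\[
u'_{ia}=\begin{pmatrix}u_{ia}&C_{ia}\\0&\delta_{ia}\end{pmatrix}
=\begin{pmatrix}1&-h_i\\0&1\end{pmatrix}\begin{pmatrix}u_{ia}&0\\0&\delta_{ia}\end{pmatrix}\begin{pmatrix}1&h_i\\0&1\end{pmatrix}
\]
on $\cH\oplus\C$. The same formula holds with $h_a$ in place of $h_i$. Hence the rows and columns of $u'$ consist of orthogonal idempotents with sum $1$. Since $CA=AC$, we obtain an $\cO(G)$-module. As $\cO(G)$ is semisimple, the submodule $\cH$ has an invariant complement, spanned by a vector $(-\eta,1)$. This means that $C_{ia}=(u_{ia}-\delta_{ia})\eta$, so $h_i=(1-u_{ii})\eta$. If $h$ is harmonic, (i) gives $\sum_i\|h_i\|^2=\langle\sum_ih_i,\eta\rangle=0$.
\end{proof}

\subsection{Two inequalities}

\begin{lemma}\label{ineq}
Let $h$ be a displacement, and put $s=\sum_i\|h_i\|^2$ and $s_0=\frac1n\|\sum_ih_i\|^2$.
\begin{itemize}
\item[(i)] We have $(k-r)(s-s_0)\leq 2cs$. If equality holds, $h$ is harmonic and $\lambda>\mu$, then $Ah=rh$, all active pairs are edges, and $h_j=h_i-2w_{ij}h_i$ whenever $i\sim j$.
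\item[(ii)] We have $(f-r^*)s\leq 2c^*(s-s_0)+2fs_0$. If equality holds, then $CE=-2EDE$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (i). For $i\sim j$, the vector $h_i-h_j$ is fixed by $w_{ij}$. The parallelogram law therefore gives
\[
\|h_i-h_j\|^2+\|w_{ij}(h_i+h_j)\|^2=2\|w_{ij}h_i\|^2+2\|w_{ij}h_j\|^2 .
\]
We sum over all edges $(i,j)$. The first terms add up to $2\langle(kI-A)h,h\rangle\geq2(k-r)(s-s_0)$. By \eqref{wh}, the right-hand sides add up to $4\sum_{i,a}(A^2)_{ia}\|\xi_{ia}\|^2$. This is at most $4cs$, because $\xi_{ii}=0$. In the case of equality described in (i), the vector $h$ lies in the $r$-eigenspace, active pairs have $\lambda$ common neighbors, and $w_{ij}(h_i+h_j)=0$ on edges. The last equation gives $h_i-h_j=w_{ij}(h_i-h_j)=2w_{ij}h_i$.

For (ii), note that $E$ is a polynomial in $A$ and so commutes with $C$ and with $u$. Thus $CE=ECE=(u-1)EDE$. Since $u$ is unitary,
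\begin{align}\label{par}
\|CE\|^2+\|(u+1)EDE\|^2=4\|EDE\|^2 .
\end{align}
We estimate the two outer terms. Using $\|DE\|^2=fs/n$ and $\xi_{ii}=0$, we get
\[
\|CE\|^2=2\|DE\|^2-2\,\mathrm{Re}\langle uDE,D\rangle=\frac{2fs}{n}-2\sum_{i,a}E_{ia}\|\xi_{ia}\|^2\geq\frac{2(f-r^*)s}{n}.
\]
The eigenvalues of $(nE_{ij}^2)_{i,j}$ give
\[
\|EDE\|^2=\langle EDE,D\rangle=\sum_{i,j}E_{ij}^2\langle h_j,h_i\rangle\leq\frac{fs_0+c^*(s-s_0)}{n}.
\]
The inequality now follows from \eqref{par}. Equality forces $(u+1)EDE=0$, and then $CE=-2EDE$.
\end{proof}

\begin{theorem}\label{gap}
\begin{itemize}
\item[(i)] If $k-r>2c$, then $G$ has property (T) with gap $n(k-r-2c)/(k-r)$.
\item[(ii)] If $f-r^*>2c^*$, then $G$ has property (T) with gap $n(f-r^*-2c^*)/(2f-2c^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
For the displacement in Lemma \ref{harmonic}(i), we have $s=\langle\Delta\eta,\eta\rangle$ and $ns_0=\langle\Delta^2\eta,\eta\rangle$. So Lemma \ref{ineq} says that $\Delta^2\geq\kappa\Delta$, where $\kappa$ is the stated gap.
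\end{proof}

\subsection{The remaining parameters}

A \emph{complex Hadamard matrix} is a matrix $T$ with entries of modulus one and $TT^*=nI$. If $T$ lies in the Bose--Mesner algebra, then it is symmetric, and we always scale it so that its diagonal entries are $1$. The matrices in the next lemma are known, see Chan and Godsil \cite{CG}. We write $\Sigma=J-I-2A$ for the Seidel matrix.

\begin{lemma}\label{chm}
The Bose--Mesner algebra of $G$ contains a complex Hadamard matrix that is not real if
\begin{itemize}
\item[(i)] $G$ is a conference graph, or
\item[(ii)] $\Sigma^2=(n-1)I$, or
\item[(iii)] $\lambda=\mu$ and $n<4(k-\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) we have $\Sigma J=0$ and $\Sigma^2=nI-J$. Take $T=I+\beta(J-I)+\mathrm{i}\sqrt{1-\beta^2}\,\Sigma$ with $\beta=1/(1+\sqrt n)$. In case (ii), take $T=I+\mathrm{i}\Sigma$. In case (iii), take $T=J+(z-1)A$, where $|z|=1$ and $|z-1|^2=n/(k-\mu)$. Multiplying out gives $TT^*=nI$ in each case.
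\end{proof}

\begin{lemma}\label{remaining}
Suppose that $G$ does not have property (T). Then $G$ or its complement
\begin{itemize}
\item[(i)] is of Hadamard type or satisfies one of the conditions in Lemma \ref{chm}, or
\item[(ii)] is a $q\times q$ rook's graph with $q\geq5$, or
\item[(iii)] has parameters $(q^2,3(q-1),q,6)$ with $q\geq7$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is not a conference graph, so that $r\geq1$ and $m\geq2$ are integers. Passing to the complement if necessary, we have $r\geq m-1$. Both conditions of Theorem \ref{gap} fail for $G$ and for its complement.

First let $r\in\{m-1,m\}$. Then $c=\mu$, and $k-r\leq2\mu$ means that $\mu\geq r(m-1)$. For the complement, the corresponding maximum is its parameter $\overline\mu=l-(m-1)(r+1)$. So $l-(m-1)\leq2\overline\mu$, which by \eqref{params} means that $\mu\leq m(r+1)$.

If $r=m$, then $\lambda=\mu$, and \eqref{params} gives
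\[
n=4m^2+\frac{(\mu-m^2+m)(\mu-m^2-m)}{\mu}\leq4m^2=4(k-\mu).
\]
So $G$ is of Hadamard type or as in Lemma \ref{chm}(iii). If $r=m-1$, then $r^2\leq\mu\leq m^2$ and
\[
n=(r+m)^2+\frac{(\mu-rm)^2}{\mu}.
\]
The last fraction is a strictly convex function of $\mu$ with value $1$ at both ends of the interval. It is an integer, and it is not $0$, since $\mu=rm$ would give a conference graph. Hence $\mu\in\{r^2,m^2\}$ and $n=(r+m)^2+1$. The eigenvalues $n-1-2k$, $-1-2r$ and $2m-1$ of $\Sigma$ are then all equal to $\pm(r+m)$, so $\Sigma^2=(n-1)I$.

Next let $r>m=2$. By Seidel's classification of the strongly regular graphs with least eigenvalue $-2$ \cite{Sei}, the graph $G$ is a rook's graph with $q\geq5$, a triangular graph $J(q,2)$ with $q\geq 7$, a Chang graph or the Schl\"afli graph. The algebra $\cO(J(q,2))$ is commutative for $q\geq5$ by \cite{Sdt}, so triangular graphs have property (T). The Chang graphs have parameters $(28,12,6,4)$ and $(f,r^*,c^*)=(7,\frac73,\frac{14}{9})$. The Schl\"afli graph has parameters $(27,16,10,8)$ and $(f,r^*,c^*)=(6,\frac32,\frac32)$. Theorem \ref{gap}(ii) applies to these, so only the rook's graphs remain.

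Finally, let $r>m\geq3$ and put $y=\mu-m(m-1)$. Now $c=\lambda$, and $k-r\leq2\lambda$ becomes
\[
y\geq(m-3)(r-m)\geq0 .
\]
By \eqref{dual} we have $m^*=m+y/(r+m)$. Substituting $f=kr^*/r$ and $m^*/r^*=\mu/(r(m-1))$, we find
\begin{align*}
\frac{r}{r^*}(f-r^*-2\mu^*)&=r(2m^*-1)-k=(r-m)\Big(m-1+\frac{y}{r+m}\Big),\\
\frac{r}{r^*}(f-r^*-2\lambda^*)&=r(2m^*-3)-k+\frac{2\mu}{m-1}=(m-3)(r-m)+y\Big(\frac{r-m}{r+m}+\frac{2}{m-1}\Big).
\end{align*}
The first expression is positive. Since $f-r^*\leq2c^*$, the second is not. This forces $m=3$ and $y=0$, which gives the parameters in (iii) with $q=r+3$.
\end{proof}

\section{Graphs from Hadamard matrices}\label{sechad}

In this section, we treat case (i) of Lemma \ref{remaining}. We first show that $\qut(G)$ grows polynomially, so that property (T) is the same as finiteness. We then decide when harmonic displacements exist.

\subsection{Polynomial growth}

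Let $p$ be an irreducible Markov kernel on a countable set $X$ that is reversible with respect to a weight $\nu\colon X\to[1,\infty)$. Assume that all non-zero values of $p$ are at least $p_0>0$. Call $x,y$ neighbors if $p(x,y)>0$, and let $B(\rho)$ be the ball of radius $\rho$ around a fixed point $o$. For real functions on $X$ and neighbors $x,y$, write $\nabla g=g(y)-g(x)$, and put
\[
Lg(x)=\sum_yp(x,y)\nabla g,\qquad \Gamma(g,g')(x)=\frac12\sum_yp(x,y)\nabla g\,\nabla g'.
\]
Let $\Gamma(g)=\Gamma(g,g)$ and $\Gamma_2(g)=\frac12L\Gamma(g)-\Gamma(g,Lg)$. The proof of the next lemma follows the method of M\"unch \cite{Mue}. We include it since we need the statement for infinite $X$.

\begin{lemma}\label{heat}
Suppose that there is $N>0$ with $\Gamma_2(g)\geq(Lg)^2/N$ for all $g$. Then $\nu(B(\rho))$ is bounded by a polynomial in $\rho$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\sqrt{p_0}/2$ and let $R$ be a positive integer. In the Banach algebra $\ell^1(\nu)\subseteq c_0(X)$, consider the differential equation
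\[
\partial_tv=Lv+\Gamma(v),\qquad v_0(x)=\varepsilon\max\{R-\mathrm{dist}(o,x),0\}.
\]
As long as $|\nabla v|\leq1$, the operator $\cL g=Lg+2\Gamma(v,g)=\sum_yp(x,y)(1+\nabla v)\nabla g$ has non-negative coefficients, so the maximum principle holds for $\partial_t-\cL$. Direct computation gives
\begin{align}\label{evol}
(\partial_t-\cL)\Gamma(v)=-2\Gamma_2(v)=(\partial_t-\cL)(-Lv).
\end{align}
Hence $\Gamma(v)\leq\max\Gamma(v_0)\leq p_0/8$, which implies $|\nabla v|\leq\frac12$ and $\|\partial_tv\|_1\leq3\|v\|_1$. So the solution exists, and satisfies these bounds, for all $t\geq0$. Since $\partial_tv=\sum_yp(x,y)(1+\frac12\nabla v)\nabla v$, the maximum principle also gives $v\geq0$.

Put $g=-Lv$. At a positive maximum of $tg$ on $X\times[0,t_1]$, equation \eqref{evol} and the hypothesis give $0\leq(\partial_t-\cL)(tg)\leq g-2tg^2/N$. Thus $g\leq N/(2t)$ everywhere. It follows that $U_t=v_t+\frac N2\log t$ satisfies $\partial_tU\geq\Gamma(U)\geq0$.

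Let $x,y$ be neighbors and $t\geq1$, and let $\rho$ be a positive integer. For $t'\geq t$, the function $\varphi(t')=U_t(x)-U_{t'}(y)$ is non-increasing and is at most $U_{t'}(x)-U_{t'}(y)$. While it is positive, it therefore satisfies $\varphi'\leq-p_0\varphi^2/2$. Hence $\varphi(t+\rho)\leq2/(p_0\rho)$. Applying this along a path, we get
\[
U_{1+\rho^2}(y)\geq U_1(o)-2/p_0\qquad\text{for all }y\in B(\rho).
\]
Moreover $U_1(o)\geq\varepsilon R-\frac12$, because $\partial_tv\geq-\frac12$. So we can choose $R=O(\log(1+\rho))$ such that $v_{1+\rho^2}\geq1$ on $B(\rho)$.

Finally, reversibility gives
\[
\frac{d}{dt}\sum_x\nu(x)(e^{2v(x)}-1)=\sum_{x,y}\nu(x)p(x,y)e^{v(x)+v(y)}\big((\nabla v)^2\cosh\nabla v-2\nabla v\sinh\nabla v\big)\leq0,
\]
since $|\nabla v|\leq\frac12$. Comparing the times $0$ and $1+\rho^2$, we obtain $\nu(B(\rho))\leq e^{2\varepsilon R}\nu(B(R))$. Reversibility also gives $\nu(B(R))\leq(1+1/p_0)^R\nu(o)$, and the claim follows from the choice of $R$.
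\end{proof}

We apply this to the representation theory of $\qut(G)$, for which we refer to \cite[Chapter 1]{NT}. Here $u$ denotes the fundamental representation. Let $X$ be the set of classes of irreducible representations, $d(x)$ the dimension of $x$, and $o$ the trivial representation. The multiplicity $M_{xy}$ of $y$ in $x\otimes u$ is symmetric in $x$ and $y$, since $u$ is self-conjugate. Therefore
\[
p(x,y)=\frac{M_{xy}\,d(y)}{n\,d(x)}
\]
is an irreducible Markov kernel, reversible with respect to $\nu(x)=d(x)^2$. If $M_{xy}\neq0$, then $d(x)\leq n\,d(y)$, so we can take $p_0=n^{-2}$. By the Peter--Weyl theorem, $\nu(B(\rho))$ is the dimension of the span of the monomials of length at most $\rho$.

\begin{theorem}\label{growth}
If the Bose--Mesner algebra of $G$ contains a complex Hadamard matrix $T$, then $\qut(G)$ has polynomial growth. In this case, $G$ has property (T) if and only if $\qut(G)$ is finite.
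\end{theorem}

\begin{proof}
Let $\Lambda$ be the diagonal unitary on $\C^n\otimes\C^n$ with entries $T_{ij}$. It commutes with $u\otimes u$ by \eqref{orth}, and so does $T\otimes\overline T$. Hence
\[
W=\tfrac1n\Lambda(T\otimes\overline T)\Lambda^*,\qquad W_{ij,ab}=\tfrac1nT_{ij}T_{ia}\overline{T}_{jb}\overline{T}_{ab},
\]
is a unitary intertwiner of $u\otimes u$. The orthogonality of the rows of $T$ shows that $W$ fixes $\omega=n^{-1/2}\sum_ie_i\otimes e_i$, and that $\sum_{j,b}W_{ij,ab}\overline W_{i'j,a'b}=\delta_{ii'}\delta_{aa'}$. The second identity says that
\begin{align}\label{biunitary}
\tr\big((P\otimes1)W(Q\otimes1)W^*\big)=\tr(P)\tr(Q)\qquad\text{for all }P,Q\in M_n(\C).
\end{align}

We show that $\Gamma_2(g)(x)\geq(Lg(x))^2/n^2$ for all $g$ and $x$. We may assume that $g(x)=0$. On any representation, $g$ defines a central self-adjoint intertwiner, which multiplies the $y$-isotypic component by $g(y)$. Let $F$ be this operator for $x\otimes u$, and $F_2$ the one for $x\otimes u\otimes u$. On $\C^{d(x)}\otimes\C^n\otimes\C^n$, put
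\[
F_1=F\otimes1,\qquad F_1'=(1\otimes W)F_1(1\otimes W)^*,\qquad K=F_2-F_1-F_1'.
\]
Let $y,z$ be the first two steps of the Markov chain started at $x$. Counting dimensions, we see that $\tr(F_1)=Lg(x)$ and that
\[
\alpha=\tr(F_1^2),\qquad\beta=\tr(F_1F_2),\qquad\gamma=\tr(F_2^2)
\]
are the expectations of $g(y)^2$, $g(y)g(z)$ and $g(z)^2$. Expanding the definition of $\Gamma_2$ gives
\[
4\Gamma_2(g)(x)=\gamma-4\beta+2\alpha+2(Lg(x))^2 .
\]
Since $1\otimes W$ commutes with $F_2$, we may replace $F_1$ by $F_1'$ in $\alpha$ and $\beta$. The subspace $\C^{d(x)}\otimes\omega$ is a subrepresentation equivalent to $x$. The compression of $F_1$ to it is the partial trace $(\mathrm{id}\otimes\tr)(F)$, which by Schur's lemma is the scalar $Lg(x)$. Thus \eqref{biunitary} gives $\tr(F_1F_1')=(Lg(x))^2$, and we conclude that
\[
4\Gamma_2(g)(x)=\tr(K^2).
\]
The operator $F_2$ vanishes on $\C^{d(x)}\otimes\omega$, and $W\omega=\omega$. So the compression of $K$ to this subspace is $-2Lg(x)$, and $\tr(K^2)\geq4(Lg(x))^2/n^2$. Lemma \ref{heat} now gives polynomial growth.

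In particular $\liminf_\rho\nu(B(\rho+1))/\nu(B(\rho))=1$, so $0$ lies in the spectrum of $L$ on $\ell^2(\nu)$. Send $g$ to $\sum_xg(x)d(x)\chi_x$, where $\chi_x$ is the character of $x$. This embeds $\ell^2(\nu)$ in the $L^2$-space of the Haar state and turns $-nL$ into right multiplication by $\Delta$. The Haar state is a trace, so the right multiplications by the $u_{ia}$ form a quantum automorphism. If $G$ has property (T), then $0$ is therefore an isolated point of the spectrum of $L$, hence an eigenvalue. An eigenfunction $g$ has $\sum_x\nu(x)\Gamma(g)(x)=0$ and is thus constant. So $\dim\cO(G)=\nu(X)$ is finite. The converse holds for every graph.
\end{proof}

\subsection{Flat sets of edges}

\begin{lemma}\label{parallel}
Let $T$ be a complex Hadamard matrix in the Bose--Mesner algebra of $G$, and let $h$ be a non-zero harmonic displacement. Then $T$ is real, and
\begin{align}\label{transport}
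h_j=-\sum_aT_{ij}T_{aj}\,\xi_{ia}\qquad\text{for all }i,j.
\end{align}
\end{lemma}

\begin{proof}
The last condition in \eqref{disp} also holds with $I$ or $J$ in place of $A$, and hence with $T$. So the unitary
\[
z_{ij}=\overline T_{ij}(uT)_{ij}=\sum_a\overline T_{ij}T_{aj}u_{ia}
\]
fixes $h_i-h_j$. This gives $\langle z_{ij}h_i,h_i-h_j\rangle=\langle h_i,h_i-h_j\rangle$, and therefore
\[
\|z_{ij}h_i+h_j\|^2=\|h_j\|^2-\|h_i\|^2+2\,\mathrm{Re}\langle z_{ij}h_i,h_i\rangle+2\,\mathrm{Re}\langle h_i,h_j\rangle .
\]
We have $\sum_jz_{ij}h_i=nu_{ii}h_i=0$ and $\sum_jh_j=0$. Hence the right-hand sides sum to zero over all $i,j$, and $z_{ij}h_i=-h_j$.

It follows that $z_{ij}h_j=-h_i$, so $z_{ij}^2h_i=h_i$. Let $(i,a)$ be active. Applying $u_{ia}$, we get $T_{aj}^2=T_{ij}^2$ for all $j$. The choice $j=i$ shows that one of the two off-diagonal values of $T$ is $\pm1$. By primitivity, some $j\notin\{i,a\}$ is adjacent to exactly one of $i$ and $a$, so the other value is $\pm1$ as well. Thus $T$ is real, and \eqref{transport} is the equation $z_{ij}h_i=-h_j$.
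\end{proof}

Now let $G$ be of Hadamard type and $H=J-2A$. Let $Z_{ia}=Z_{ai}\in\R^n$ be the vector with entries $Z_{ia}(j)=H_{ij}H_{aj}$. For fixed $i$, these vectors form an orthogonal basis.

\begin{definition}\label{defflat}
A non-empty set $\cE$ of edges of $G$ is \emph{flat} if, for all $(i,a)\in\cE$ and all vertices $j,b$,
\[
\langle Z_{ia},Z_{jb}\rangle=\sum_xH_{ix}H_{ax}H_{jx}H_{bx}\neq0\quad\Longrightarrow\quad(j,b)\in\cE\ \text{ and }\ A_{ij}=A_{ab}.
\]
\end{definition}

Join two pairs $(i,a)$ and $(j,b)$ if $\langle Z_{ia},Z_{jb}\rangle\neq0$. This graph on $V\times V$ is the one used to compute the Nomura algebra of $H$ \cite{JMN}. A flat set is a union of connected components, each of which is flat. So the existence of a flat set can be decided in polynomial time.

\begin{theorem}\label{flat}
For $G$ of Hadamard type, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has property (T),
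\item[(ii)] $\qut(G)$ is finite,
\item[(iii)] $G$ has no flat set of edges.
\end{itemize}
\end{theorem}

\begin{proof}
Statements (i) and (ii) are equivalent by Theorem \ref{growth}. By Lemma \ref{harmonic}, they hold if and only if all harmonic displacements vanish.

Let $h$ be a non-zero harmonic displacement. We show that the active pairs form a flat set. They are edges, by \eqref{transport} with $T=H$ and $j=i$. Define $\Phi\colon\C^n\to\cH$ by $\Phi e_j=h_j$. Then \eqref{transport} gives $\Phi Z_{ia}=-n\xi_{ia}$. For fixed $i$, the vectors $\xi_{ia}$ are orthogonal, so every $Z_{ia}$ is an eigenvector of $\Phi^*\Phi$, with eigenvalue $n\|\xi_{ia}\|^2$. Hence
\[
n\langle\xi_{ia},\xi_{jb}\rangle=\|\xi_{ia}\|^2\langle Z_{ia},Z_{jb}\rangle .
\]
If $(i,a)$ is active and $\langle Z_{ia},Z_{jb}\rangle\neq0$, then $(j,b)$ is active and $u_{ia}u_{jb}\neq0$. By \eqref{orth}, we get $A_{ij}=A_{ab}$.

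Conversely, let $\cE$ be flat. Let $\cH\subseteq\C^n$ be the span of the $Z_{ia}$ with $(i,a)\in\cE$, and let $\Pi$ be the projection onto $\cH$. By flatness, $\Pi Z_{ia}=0$ for $(i,a)\notin\cE$. Let $u_{ia}=u_{ai}$ be the projection of $\cH$ onto $\C\,\Pi Z_{ia}$. This is a quantum permutation matrix, and it satisfies \eqref{orth} by flatness.

Put $h_i=\Pi e_i$. These vectors span $\cH$, and their sum is $\Pi Z_{ii}=0$. We have $u_{ii}=0$. Since $Z_{ia}(i)=Z_{ia}(a)=-1$ for an edge $(i,a)$, we also have $u_{ia}h_i=-\frac1n\Pi Z_{ia}=u_{ia}h_a$. Finally,
\[
(uH)_{ij}h_i=-\frac1n\Pi\sum_aH_{aj}Z_{ia}=-H_{ij}h_j .
\]
As $(uH)_{ij}=(Hu)_{ij}=(uH)_{ji}$, the same holds with $h_i$ and $h_j$ exchanged. So $(uH)_{ij}(h_i-h_j)=H_{ij}(h_i-h_j)$, which is the last condition in \eqref{disp}. Thus $h$ is a non-zero harmonic displacement.
\end{proof}

\begin{example}\label{exflat}
\begin{itemize}
\item[(i)] Let $H'$ be the Hadamard matrix of a graph of Hadamard type. The matrix $(2I_4-J_4)\otimes H'$ defines another such graph. Its edges $((x,y),(x',y))$ with $x\neq x'$ form a flat set.
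\item[(ii)] If $m$ is odd, there is no flat set. Indeed, let $i,a,j,b$ be distinct. The product $(1+H_{ix}H_{ax})(1+H_{ix}H_{jx})(1+H_{ix}H_{bx})$ is $0$ or $8$, and its sum over $x$ is $n+\langle Z_{ia},Z_{jb}\rangle$. As $n\equiv4\pmod 8$, the inner product is not zero. So a flat set containing $(i,a)$ would contain all pairs of distinct vertices outside $\{i,a\}$, and not all of these are edges.
\end{itemize}
\end{example}

\section{Graphs with the parameters of a Latin square graph}\label{seclatin}

In this section, $G$ has parameters $(q^2,3(q-1),q,6)$ with $q\geq7$, and $h$ is a non-zero harmonic displacement. We will reconstruct $G$ from $h$.

Here $f=k$, $r^*=r=q-3$, $m=3$ and $c^*=c=q$. So equality holds in both parts of Lemma \ref{ineq}. In particular, active pairs are edges. For an edge $(i,a)$ and a vertex $j$, put $t_{ia}(j)=|N(i)\cap N(a)\cap N(j)|$ and
\[
Y_{ia}(j)=\begin{cases}-1&\text{if }j\in N(i)\cap N(a),\\ 1&\text{if }j\in N(i)\mathbin{\triangle}N(a),\\ 1-\frac23t_{ia}(j)&\text{otherwise.}\end{cases}
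\]
Note that $Y_{ia}=Y_{ai}\leq1$ and $Y_{ia}(i)=1$.

\begin{lemma}\label{local}
Let $(i,a)$ be active.
\begin{itemize}
\item[(i)] We have $\xi_{ia}=\xi_{ai}$.
\item[(ii)] For $j\notin\{i,a\}$, we have $t_{ia}(j)=q/2$ if $j\in N(i)\cap N(a)$, and $t_{ia}(j)=q/4$ if $j\in N(i)\mathbin{\triangle}N(a)$. In particular, $4$ divides $q$.
\item[(iii)] For every vertex $j$, there are unique real numbers $\alpha_b$, indexed by the active pairs $(j,b)$, such that $Y_{ia}=\sum_b\alpha_bY_{jb}$. Their sum is $Y_{ia}(j)$. If $\alpha_b\neq0$, then $\langle\xi_{ia},\xi_{jb}\rangle\neq0$, $A_{ab}=A_{ij}$ and $A_{ib}=A_{aj}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{ineq}(i) and \eqref{wh}, we have
\begin{align}\label{nbr}
h_x=\sum_a(1-2A_{ax})\xi_{ia}\qquad\text{for }x\sim i.
\end{align}
By \eqref{idem}, $qE=A+3I-\frac3qJ$. We also know that $CJ=0$, $\sum_ih_i=0$ and $(A+3I)h=qh$. Thus, for $i\neq j$, the $(i,j)$-entry of the equation $qCE=-2qEDE$ from Lemma \ref{ineq}(ii) reads
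\begin{align}\label{entry}
\sum_a(A_{aj}-A_{ij})\xi_{ia}+3\xi_{ij}=-\frac2q\Big(\sum_{x\in N(i)\cap N(j)}h_x-3(1-A_{ij})(h_i+h_j)\Big).
\end{align}
By \eqref{nbr}, the sum over $x$ equals $\sum_a\big(|N(i)\cap N(j)|-2t_{ia}(j)\big)\xi_{ia}$.

Let $j\sim i$. The first sum in \eqref{entry} is $-\frac12(h_i+h_j)$. So $\xi_{ij}$ is a real linear combination of the vectors $h_x$, and this combination is symmetric in $i$ and $j$. This proves (i). Comparing the coefficients of a non-zero $\xi_{ia}$ with $a\neq j$ gives $A_{aj}-1=-2+4t_{ia}(j)/q$. This proves (ii) for $j\sim i$, and the case $j\sim a$ follows by (i).

For $j\neq i$ with $j\not\sim i$, equation \eqref{entry} gives $h_j=\sum_a(1-\frac23t_{ia}(j)+\frac q6A_{aj})\xi_{ia}$. Together with (ii) and \eqref{nbr}, this shows that
\begin{align}\label{expand}
h_x=\sum_aY_{ia}(x)\xi_{ia}\qquad\text{for all vertices }i,x,
\end{align}
where the sum runs over the active pairs $(i,a)$. Hence, for each $i$, the non-zero $\xi_{ia}$ form an orthogonal basis of the span of the $h_x$, and the corresponding functions $Y_{ia}$ are linearly independent.

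Let $\alpha_b$ be the coefficient of $\xi_{ia}$ when $\xi_{jb}$ is written in the basis at $i$. It is real. Comparing the expansions \eqref{expand} at $i$ and at $j$ gives $Y_{ia}=\sum_b\alpha_bY_{jb}$, and evaluating at $j$ gives the sum of the coefficients. By (i), the vector $\xi_{ia}$ lies in the ranges of both $u_{ia}$ and $u_{ai}$. So $\alpha_b\neq0$ implies $u_{ia}u_{jb}\neq0$ and $u_{ai}u_{jb}\neq0$, and \eqref{orth} completes the proof.
\end{proof}

The next lemma shows that one of the functions $Y_{ia}$ cuts the graph into two halves.

\begin{lemma}\label{halves}
There are a partition $V=V_+\cup V_-$ into sets of equal size and an automorphism $\tau$ of order two preserving both sets, with the following property. For every vertex $j$, the pair $(j,\tau j)$ is active, and $Y_{j,\tau j}$ equals $1$ on the half containing $j$ and $-1$ on the other half. Moreover, $q\in\{8,16\}$.
\end{lemma}

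\begin{proof}
Among the functions $Y_{ia}$ with $(i,a)$ active, let $Y$ be one of maximal Euclidean norm. Let $V_+$ be the set of all $j$ such that $Y=Y_{jb}$ for some active pair $(j,b)$. By Lemma \ref{local}(ii), an active pair $(j,b)$ is determined by $j$ and the set $N(j)\cap N(b)$. So $b$ is unique, and $\tau j=b$ defines an involution of $V_+$. Note that $Y=1$ on $V_+$.

Let $i\in V_+$, $a=\tau i$ and $j\in N(i)\setminus N(a)$ with $j\neq a$. We claim that $j\in V_+$ and $\tau j\sim a$. Write $Y=\sum_b\alpha_bY_{jb}$, where $\sum_b\alpha_b=1$, and let $S=\{b:\alpha_b\neq0\}$. By Lemma \ref{local}(iii), the elements of $S$ are adjacent to $j$ and $a$, but not to $i$. Also $i\notin S$, because $\xi_{ji}=\xi_{ij}$ is orthogonal to $\xi_{ia}$. Of the six common neighbors of $j$ and $a$, one is $i$, and $q/4$ are adjacent to $i$. Therefore
\[
1\leq|S|\leq5-q/4 .
\]
In particular, $q\in\{8,12,16\}$ and $|S|\leq3$. For $x\in N(j)$, we have $Y_{jb}(x)=1-2A_{bx}$, and so
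\begin{align}\label{convex}
\sum_{b\in S\cap N(x)}\alpha_b=\frac{1-Y(x)}{2}\geq0 .
\end{align}
For $x\in S$, this sum is zero. So the graph induced on $S$ has no vertex of degree one and is not a triangle, which means that it has no edges. By Lemma \ref{local}(ii), two elements of $S$ then have $q/4$ common neighbors in $N(j)$, while each has $q$ neighbors there. Hence every $b\in S$ has a neighbor $x\in N(j)$ with $S\cap N(x)=\{b\}$, and \eqref{convex} gives $\alpha_b>0$. Thus $Y$ is a convex combination of distinct functions $Y_{jb}$. Since its norm is maximal, $|S|=1$. This proves the claim.

It follows that every $i\in V_+$ has $2q-3$ neighbors in $V_+$. Its other $q$ neighbors form the set $N(i)\cap N(\tau i)$, on which $Y=-1$. Evaluating the quadratic form of $A$ on the indicator vector of $V_+$, we get
\[
2q-3\leq r+(k-r)\frac{|V_+|}{n},\qquad\text{that is,}\qquad|V_+|\geq\frac n2 .
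\]
Let $V_-$ be the set of vertices outside $V_+$ that have a neighbor in $V_+$. Take $x\in V_-$ and a neighbor $i\in V_+$, and let $a=\tau i$. A neighbor $j$ of $x$ outside $N(i)\cup N(a)$ has $t_{ia}(j)\geq1$, so $Y(j)\neq1$. Hence $N(x)\cap V_+=N(x)\cap(N(i)\mathbin{\triangle}N(a))$, and this set has $q$ elements by Lemma \ref{local}(ii). Counting the edges between $V_+$ and $V_-$ gives $|V_-|=|V_+|$. So $V=V_+\cup V_-$, and $Y=-1$ on $V_-$.

Now write $Y=\sum_b\alpha_bY_{xb}$ for $x\in V_-$. The coefficients are unique, so we may apply Lemma \ref{local}(iii) to $(i,\tau i)$ for every $i\in N(x)\cap V_+$. Since $\tau i\sim x$, each $b$ with $\alpha_b\neq0$ is adjacent to all these $i$. Then $N(x)\cap N(b)=N(x)\cap V_+$, so there is only one such $b$, and $Y_{xb}=-Y$. We put $\tau x=b$. This extends $\tau$ to an involution of $V$.

The function $-Y$ has maximal norm too, so the claim also holds in $V_-$. Thus $\tau$ preserves adjacency within each half. It preserves adjacency between the halves, as $j$ and $\tau j$ have the same neighbors in the opposite half. For the same reason, the set $N(i)\cap N(a)\cap N(j)$, with $i,a,j$ as in the claim, is a union of $\tau$-orbits. So $q/4$ is even.
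\end{proof}

\begin{theorem}\label{cube}
The folded halved $10$-cube is the only strongly regular graph with parameters $(q^2,3(q-1),q,6)$, $q\geq7$, that does not have property (T).
\end{theorem}

\begin{proof}
By Lemma \ref{disjoint}, it suffices to show that there is at most one such graph $G$. By Lemma \ref{harmonic}(ii), Lemma \ref{halves} applies to $G$. Note that the common neighbors of $j$ and $\tau j$ are exactly the neighbors of $j$ in the opposite half.

Choose one vertex $j$ from each $\tau$-orbit in $V_+$. The vectors $e_j-e_{\tau j}$ span an $A$-invariant subspace of dimension $q^2/4$. Let $M$ be the matrix of $A+I$ on this subspace. Its diagonal is zero, and its other entries are $A_{jj'}-A_{j,\tau j'}$. No vertex of $V_+$ is adjacent to both $j'$ and $\tau j'$, so $M$ determines the graph induced on $V_+$. The eigenvalues of $M$ are $q-2$ and $-2$. Taking the trace, we see that $M+2I$ is positive semidefinite of rank $q/2$.

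If $q=8$, then $M+2I$ is the Gram matrix of $16$ vectors in $\R^4$ with squared length $2$ and inner products $0,\pm1$. With their negatives, they give $32$ roots in an integral lattice of rank $4$. This is impossible, since a simply laced root system of rank $4$ has at most $24$ roots. Hence $q=16$.

Let $B$ be the bipartite graph on the $128$ orbits of $\tau$, where orbits in different halves are adjacent if their vertices are adjacent in $G$. It is $8$-regular. Let $O=\{i,a\}$ be an orbit, and let $j$ lie in another orbit $O'$. If $j$ is in the same half as $i$, then $Y_{ia}(j)=1$. So $t_{ia}(j)=4$ if $j$ has a neighbor in $O$, and $t_{ia}(j)=0$ otherwise. Thus $O$ and $O'$ have distance two in $B$ exactly when $G$ has an edge between them, and then they have two common neighbors. If $j$ is in the other half and $j\not\sim i$, then $Y_{ia}(j)=-1$ gives $t_{ia}(j)=3$. The three vertices counted here lie in different orbits, so exactly three neighbors of $O$ in $B$ have distance two from $O'$. Therefore $B$ is distance-regular with intersection array $\{8,7,6,5;1,2,3,8\}$. The folded $8$-cube is the only such graph \cite[Theorem 9.2.7]{BCN}.

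It follows that $M$ is a signed adjacency matrix of the folded halved $8$-cube. Each edge of this graph lies in $12$ triangles, and $M^2=12M+28I$. So every triangle has sign $+1$. In the halved $8$-cube, every cycle is a sum of triangles modulo $2$. Indeed, triangles reduce it to a cycle in the spanning $7$-cube formed by the edges that change the first coordinate, and each square of this cube has a diagonal. Hence a closed walk in the folded halved $8$-cube has sign $+1$ whenever it lifts to a closed walk in the halved $8$-cube. As this is a double cover, at most two signings remain, up to the choice of the orbit representatives. The trivial signing has the eigenvalue $28$ and is excluded.

So the graph induced on $V_+$ is determined, up to exchanging the two vertices in some of the orbits, and the same holds for $V_-$. Such exchanges do not affect the edges between the halves, which are determined by $B$. Thus $G$ is unique up to isomorphism.
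\end{proof}

\section{The classification and quantum isomorphisms}\label{secmain}

We can now prove the main result.

\begin{theorem}\label{main}
A primitive strongly regular graph $G$ fails to have property (T) if and only if $G$ or its complement is
\begin{itemize}
\item[(i)] a $q\times q$ rook's graph with $q\geq4$,
\item[(ii)] the folded halved $10$-cube, or
\item[(iii)] a graph of Hadamard type with a flat set of edges.
\end{itemize}
\end{theorem}

\begin{proof}
The listed graphs do not have property (T), by Lemma \ref{disjoint} and Theorem \ref{flat}. Conversely, suppose that $G$ does not have property (T), and apply Lemma \ref{remaining}. There is a non-zero harmonic displacement by Lemma \ref{harmonic}(ii), so Lemma \ref{parallel} excludes the graphs of Lemma \ref{chm}. Graphs of Hadamard type are covered by Theorem \ref{flat}, and graphs with parameters $(q^2,3(q-1),q,6)$ by Theorem \ref{cube}. Only the rook's graphs are left.
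\end{proof}

\begin{theorem}\label{finite}
Let $G$ be a primitive strongly regular graph. Then $\qut(G)$ is finite if $G$ or its complement
\begin{itemize}
\item[(i)] is a conference graph,
\item[(ii)] has a Seidel matrix with $\Sigma^2=(n-1)I$,
\item[(iii)] has parameters $(4m^2-1,2m^2,m^2,m^2)$, or
\item[(iv)] is of Hadamard type and has no flat set, which is always the case for odd $m$.
\end{itemize}
\end{theorem}

\begin{proof}
In the first three cases, Lemma \ref{chm} provides a complex Hadamard matrix that is not real. So $G$ has property (T) by Lemmas \ref{harmonic} and \ref{parallel}, and $\qut(G)$ is finite by Theorem \ref{growth}. For (iv), see Theorem \ref{flat} and Example \ref{exflat}.
\end{proof}

We close with the consequences for quantum isomorphisms.

\begin{cor}\label{rigid}
Let $G$ be a primitive strongly regular graph that is not among the exceptions in Theorem \ref{main}, and let $\kappa$ be a gap for $G$. Let $u,v$ be quantum isomorphisms on $\C^d$ from $G$ to a graph $G'$. If
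\[
\sum_{i,a}\tr\big((u_{ia}-v_{ia})^2\big)<2\kappa,
\]
then there is a non-zero matrix $X$ with $u_{ia}X=Xv_{ia}$ for all $i,a$. In particular, for each $d$ there are only finitely many quantum isomorphisms from $G$ to $G'$ on $\C^d$, up to unitary equivalence.
\end{cor}

\begin{proof}
On the Hilbert space $M_d(\C)$ with the inner product given by $\tr$, define $z_{ij}(X)=\sum_au_{ia}Xv_{ja}$. By \eqref{orth}, this is a quantum automorphism of $G$. Its operator $\Delta$ satisfies
\[
\langle\Delta1,1\rangle=n-\sum_{i,a}\tr(u_{ia}v_{ia})=\frac12\sum_{i,a}\tr\big((u_{ia}-v_{ia})^2\big)<\kappa .
\]
So the kernel of $\Delta$ contains some $X\neq0$. Then $z_{ii}(X)=X$ for all $i$, which gives $u_{ia}X=u_{ia}Xv_{ia}=Xv_{ia}$. By Schur's lemma, inequivalent irreducible quantum isomorphisms on $\C^d$ are thus uniformly separated. They lie in a bounded set, so there are finitely many classes. Every quantum isomorphism on $\C^d$ is a direct sum of irreducible ones.
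\end{proof}

\begin{cor}\label{decidable}
Let $G$ be as in Theorem \ref{finite}. Then the entries of every quantum isomorphism from $G$ to a graph $G'$ generate a finite-dimensional algebra. It is decidable whether such a graph $G$ is quantum isomorphic to a given graph $G'$.
\end{cor}

\begin{proof}
Let $\mathcal A$ be the algebra generated by the entries of a quantum isomorphism $v$. There is a homomorphism $\gamma\colon\cO(G)\to\mathcal A\otimes\mathcal A^{\mathrm{op}}$ with $\gamma(u_{ij})=\sum_av_{ia}\otimes v_{ja}$. Since $\cO(G)$ is finite-dimensional, its image lies in $\mathcal A_0\otimes\mathcal A^{\mathrm{op}}$ for a finite-dimensional subspace $\mathcal A_0$. For tuples $\mathbf i,\mathbf a$ of length $\rho$, write $v_{\mathbf{ia}}=v_{i_1a_1}\cdots v_{i_\rho a_\rho}$. Then
\[
\gamma(u_{\mathbf{ij}})=\sum_{\mathbf b}v_{\mathbf{ib}}\otimes v_{\mathbf{jb}}^*,\qquad\sum_{\mathbf j}v_{\mathbf{jb}}^*v_{\mathbf{ja}}=\delta_{\mathbf{ab}}.
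\]
Multiply the second tensor factor on the right by $v_{\mathbf{ja}}$, in $\mathcal A$, and sum over $\mathbf j$. The result is $v_{\mathbf{ia}}\otimes1$, so $v_{\mathbf{ia}}\in\mathcal A_0$. Hence $\mathcal A=\mathcal A_0$.

For each $d$, the existence of a quantum isomorphism on $\C^d$ is a sentence in the first-order theory of the reals, and so is decidable. We run through all $d$ and, in parallel, through all planar graphs, comparing their homomorphism counts to $G$ and $G'$. By the first part and \cite{MR}, we eventually find either a quantum isomorphism or a planar graph showing that none exists.
\end{proof}

\begin{example}
The quantum isomorphic strongly regular graphs of \cite{SE8}, including those obtained by Godsil--McKay switching, have parameters $(120,63,30,36)$. For their complements, we have $r=8$, $m=4$, $f=35$, $r^*=m^*=5$ and $c^*=10$. By Theorem \ref{gap}(ii), every graph with these parameters has property (T) with gap $24$. So any two inequivalent irreducible quantum isomorphisms $u,v$ of the same finite dimension between two such graphs satisfy $\sum_{i,a}\tr((u_{ia}-v_{ia})^2)\geq48$.

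The Higman--Sims graph has parameters $(100,22,0,6)$ and $r=2$, so Theorem \ref{gap}(i) gives the gap $40$. This proves property (T) for this infinite quantum group without using its representation theory.
\end{example}

\begin{remark}
\begin{itemize}
\item[(i)] The proof of Theorem \ref{gap}(i) works for every connected $k$-regular graph, if $r$ denotes the second largest eigenvalue and $c$ the largest number of common neighbors of two distinct vertices.
\item[(ii)] Our results do not decide finiteness of $\qut(G)$ for all graphs with property (T). We do not know whether the Higman--Sims graph and its complement are the only primitive strongly regular graphs with property (T) for which $\qut(G)$ is infinite.
\end{itemize}
\end{remark}

\end{document}
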